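\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\du}{\dot u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of global regularity\\ for 2D Navier--Stokes density patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gancedo and Garc\'ia-Ju\'arez proved that the 2D inhomogeneous Navier--Stokes equations preserve $C^{1+\gamma}$, $W^{2,\infty}$ and $C^{2+\gamma}$ patches of positive density, for any density jump and large Sobolev velocities. We give a simpler proof, with the same hypotheses and all the same conclusions. The time-weighted bounds come from applying one $H^1$ energy inequality twice. The $W^{2,\infty}$ and $C^{2+\gamma}$ cases then follow together from one tangential differentiation of the Stokes system, written in first-order form. No cancellation of singular integrals on the patch is needed.
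\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and pressure $p$ of a viscous incompressible fluid filling $\R^2$ satisfy
\begin{equation}\label{INS}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)=\Delta u-\nabla p,\qquad \dv u=0.
\end{equation}
We study initial densities of the form
\begin{equation}\label{patch}
\rho_0=\rho_11_{D_0}+\rho_21_{D_0^c},\qquad \rho_1,\rho_2>0,
\end{equation}
with $D_0$ a bounded simply connected domain. The question is whether the transported domain stays as smooth as $D_0$. Lions \cite{Lions} asked it for a patch surrounded by vacuum. Its counterpart for vortex patches had been answered by Chemin \cite{Chemin} and by Bertozzi and Constantin \cite{BC}.

Smooth data with positive density give global smooth solutions \cite{LS,Danchin04}. Paicu, Zhang and Zhang \cite{PZZ} proved global existence and uniqueness when $\rho_0$ merely lies between two positive constants and $u_0\in H^s$, $s>0$. Liao and Zhang \cite{LZ1,LZ2} propagated $W^{k,p}$ regularity of the interface, $k\ge3$, and Danchin and Zhang \cite{DZ} treated $C^{1+\gamma}$ interfaces under smallness conditions. Gancedo and Garc\'ia-Ju\'arez \cite{GG} then proved, with no smallness, that $C^{1+\gamma}$, $W^{2,\infty}$ and $C^{2+\gamma}$ regularity persists when $u_0\in H^\sigma$ with $\sigma>\gamma$, $\sigma>1$ and $\sigma>1+\gamma$ respectively. Later work reaches vacuum \cite{DM,HSWZ,GGL} and critical velocities \cite{Danchin25,SV}.

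The $C^{1+\gamma}$ case is now known to follow quickly from time-weighted energy bounds, by the $L^r$ Stokes estimate and Morrey's inequality; see \cite[Lemma 3.2]{PZZ} and \cite{DM}. For the other two cases we know of no proof, under the same hypotheses, besides that of \cite{GG}. Here we reprove all three theorems, simplifying both the energy bounds and the analysis at the interface.

The time weights and the use of $\du=\partial_tu+u\cdot\nabla u$ go back to Hoff \cite{Hoff}, and we take the $H^1$ estimate for $\du$ from \cite{LZ2,GG} as our target. In \cite{PZZ,LZ2,GG} the fractional weights come from an auxiliary linear problem, through interpolation of operators or a dyadic decomposition of the data. A separate energy estimate is made for $u_t$, and the estimate for $\du$ involves the pressure through $\dv D_t^2u$. We instead subtract the heat flow of $u_0$. The difference vanishes at $t=0$, so it can carry the weight $t^{-\sigma}$, whose derivative has a good sign. This treats all $\sigma\in(0,2)$ at once. We then apply the same $H^1$ inequality to the Leray projection of $\du$, for which the pressure drops out. The bounds on $u_t$ are a by-product.

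At the interface, \cite{GG} first bounds $\nabla^2u$, using Riesz kernels of second and fourth order and the cancellation of even kernels on $C^{1+\gamma}$ domains from \cite{BC}. That bound is then inserted in a H\"older commutator lemma. We reverse the order. The pair $U=(\nabla u,p)$ solves a first-order elliptic system. Differentiating it along a tangent vector field $W$ produces only the error $|\nabla W||\nabla U|$, which H\"older's inequality controls. Thus $W\cdot\nabla U\in W^{1,r}$, and this gives both the curvature bound and the $C^{2+\gamma}$ bound. Boundedness of $\nabla^2u$ follows afterwards by linear algebra.

Several of the devices we combine are old. Transported tangent fields, and the recovery of normal derivatives by ellipticity, are Chemin's \cite{Chemin}; see \cite{LiaoZim} for a version in Lebesgue spaces with variable viscosity. The closest argument to ours is in \cite{LZ2}. There the second-order momentum equation is differentiated along $W$, which brings in $\Delta W$ and leads to new energy estimates for $W\cdot\nabla u$. The first-order form of the Stokes system is familiar in numerical analysis \cite{CMM}. Subtracting a heat flow and correcting a divergence by a gradient are standard.

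Section 2 fixes the notation and lists the results we quote. Section 3 contains the a priori estimates. Sections 4, 5 and 6 prove the $C^{1+\gamma}$, $W^{2,\infty}$ and $C^{2+\gamma}$ theorems.

\section{Notation and quoted results}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $\|\cdot\|=\|\cdot\|_2$, and $L^q_T(E)=L^q(0,T;E)$. Repeated indices are summed, and $(\nabla u)_{ij}=\partial_ju_i$. We set
\[
D_t=\partial_t+u\cdot\nabla,\qquad \du=D_tu,\qquad \partial_W=W\cdot\nabla .
\]
The Leray projector is $\PP$, and $\QQ=I-\PP=\nabla\Delta^{-1}\dv$.

Let $X(\cdot,t)$ be the flow of $u$ and $D(t)=X(D_0,t)$. Let $z_0$ be a periodic arclength parametrization of $\partial D_0$, and put
\[
z(\alpha,t)=X(z_0(\alpha),t),\qquad A(\alpha,t)=\nabla u(z(\alpha,t),t).
\]
The statement $\partial D\in C([0,T];E)$ means that $z\in C([0,T];E)$. The flow will be a bi-Lipschitz $C^1$ diffeomorphism, so $z(\cdot,t)$ is always a regular simple curve.

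We use Mikhlin's multiplier theorem, the inequalities
\begin{equation}\label{GN}
\|f\|_4^2\lesssim\|f\|\|\nabla f\|,\qquad \|f\|_\infty^2+\|\nabla f\|^2\lesssim\|f\|\|\nabla^2f\|,
\end{equation}
and the embeddings
\begin{equation}\label{emb}
H^\theta\subset L^r,\qquad H^{1+\theta}\subset W^{1,r}\subset C^\theta,\qquad 0<\theta<1,\quad r=\frac2{1-\theta}.
\end{equation}
We also quote three facts, none of which concerns the evolution of an interface.

\begin{itemize}
\item[(a)] \emph{Smooth solutions} \cite{Danchin04}. Suppose that $\inf\rho_0>0$, $\dv u_0=0$, and that $\rho_0-\rho_2$ and $u_0$ lie in every $H^k$. Then \eqref{INS} has a global solution with $\rho-\rho_2,\,u,\,\nabla p\in C^\infty([0,\infty);H^k)$ for every $k$.

\item[(b)] \emph{Uniqueness} \cite[Theorem 1.1]{PZZ}. Let $0<\kappa<1$, $u_0\in H^\kappa$, and let $\rho_0$ lie between two positive constants. There is at most one solution such that $\rho$ obeys the same bounds and, for all $T$,
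\begin{gather*}
\sup_{0<t<T}\big(\|u\|^2+t^{1-\kappa}\|\nabla u\|^2+t^{2-\kappa}\|(u_t,\nabla^2u,\nabla p)\|^2\big)<\infty,\\
\int_0^T\big(\|\nabla u\|^2+t^{1-\kappa}\|(u_t,\nabla^2u,\nabla p)\|^2+t^{2-\kappa}\|\nabla u_t\|^2\big)\,dt<\infty.
\end{gather*}
As in \cite{GG}, uniqueness in the theorems below is taken from this result.

\item[(c)] \emph{Multipliers} \cite{Strichartz,Triebel}. Multiplication by the characteristic function of a bounded Lipschitz domain is bounded on $H^\delta(\R^2)$ for $0\le\delta<1/2$. We use this only in Section \ref{sec:sob}, and not for the regularity of the boundary.
\end{itemize}

\section{A priori estimates}

Fix $T>0$, $\sigma\in(0,2)$ and a divergence-free $u_0\in H^\sigma$. Let $\eta_\eps\ge0$ be a standard mollifier supported in $\{|x|\le\eps\}$, $0<\eps<1$. In this section $(\rho,u,p)$ is the smooth solution given by (a) for the data $\rho_0^\eps=\eta_\eps*\rho_0$ and $u_0^\eps=\eta_\eps*u_0$. Constants may depend on $T$, $\rho_1$, $\rho_2$, $D_0$, $\|u_0\|_{H^\sigma}$ and the exponents, but never on $\eps$ or $t\in(0,T]$. The density stays between $\rho_1$ and $\rho_2$, and the energy identity gives
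\begin{equation}\label{energy}
\sup_{[0,T]}\|u\|^2+\int_0^T\|\nabla u\|^2dt\le C.
\end{equation}

\begin{prop}\label{prop:apriori}
For $0<t\le T$ and $0\le\theta\le2$,
\begin{gather}
\|u\|_{H^1}^2\lesssim1+t^{\sigma-1},\qquad \|(u_t,\nabla^2u,\nabla p)\|\lesssim\|\du\|,\label{ap1}\\
t^{2-\sigma}\|\du\|^2+t^{3-\sigma}\|\du\|_{H^1}^2\le C,\label{ap2}\\
\int_0^T\big(t^{1+\theta-\sigma}\|\du\|_{H^\theta}^2+t^{2-\sigma}\|u_t\|_{H^1}^2\big)\,dt\le C.\label{ap3}
\end{gather}
In particular, by H\"older's inequality in time,
\begin{equation}\label{Lq}
\|\du\|_{L^q_T(H^\theta)}\le C\qquad\text{if }\ 1\le q\le2\ \text{ and }\ q(2+\theta-\sigma)<2.
\end{equation}
\end{prop}

The proof takes up the rest of the section.

\subsection{Two linear inequalities}

For a pair $V=(M,\pi)$, with $M$ a trace-free $2\times2$ matrix field and $\pi$ a scalar, define
\[
\LL V=(\dv M-\nabla\pi,\ \curl M),
\]
where $\dv$ and $\curl$ act on the rows of $M$. Thus $\LL=L_1\partial_1+L_2\partial_2$ with constant $4\times4$ matrices $L_j$.

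\begin{lem}\label{lem:ell}
If $\nabla V\in L^2$, $1<r<\infty$ and $W\in\R^2$, then
\begin{gather}
\|\nabla V\|_r\lesssim\|\LL V\|_r,\label{ellr}\\
|W|\,|\nabla V|\lesssim|W|\,|\LL V|+|\partial_WV|\quad\text{pointwise}.\label{ellpt}
\end{gather}
\end{lem}

\begin{proof}
The matrix $L(\xi)=\xi_jL_j$ sends $(M,\pi)$ to $(M\xi-\pi\xi,M\xi^\perp)$. If this vanishes and $\xi\ne0$, then $\xi$ and $\xi^\perp$ are eigenvectors of $M$ with eigenvalues $\pi$ and $0$. Since $M$ is trace-free, $\pi=0$ and $M=0$. So $L(\xi)$ is invertible. Now $\widehat{\partial_jV}=\xi_jL(\xi)^{-1}\widehat{\LL V}$, and Mikhlin's theorem gives \eqref{ellr}. For \eqref{ellpt} we may assume $|W|=1$ and solve the identity $\LL V=L(W)\partial_WV+L(W^\perp)\partial_{W^\perp}V$ for $\partial_{W^\perp}V$.
\end{proof}

With $U=(\nabla u,p)$, the momentum equation and the resulting Stokes estimate read
\begin{equation}\label{stokes}
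\LL U=(\rho\du,0),\qquad \|\nabla U\|_r\lesssim\|\du\|_r\quad(2\le r<\infty).
\end{equation}
Put $N=N(t)=\|\du\|$. By \eqref{GN}, \eqref{energy} and \eqref{stokes},
\begin{equation}\label{N}
\|u\|_\infty^2+\|\nabla u\|^2+\|\nabla U\|\lesssim N,\qquad \|\nabla u\|_4^2\lesssim N^{3/2}.
\end{equation}
Since $u_t=\du-u\cdot\nabla u$, it follows that
\begin{equation}\label{ut}
\|u_t\|\lesssim N,\qquad \|\nabla u_t\|\lesssim\|\nabla\du\|+N^{3/2}.
\end{equation}
This proves the second part of \eqref{ap1}.

The other inequality is the classical $H^1$ estimate.

\begin{lem}\label{lem:H1}
Let $v$ and $\nabla\pi$ be smooth in time with values in every $H^k$. If $\dv v=0$ and $\rho D_tv-\Delta v+\nabla\pi=f$, then
\[
\frac d{dt}\|\nabla v\|^2+c\|(D_tv,\nabla^2v)\|^2\lesssim\|\nabla u\|^2\|\nabla v\|^2+\|f\|^2 .
\]
\end{lem}

\begin{proof}
Let $g=f-\rho u\cdot\nabla v$. Testing with $v_t$ gives $\frac d{dt}\|\nabla v\|^2+\|\sqrt\rho\,v_t\|^2\lesssim\|g\|^2$. Also $\Delta v=\PP(\rho v_t-g)$. Hence, for small $c>0$,
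\[
\frac d{dt}\|\nabla v\|^2+2c\|(D_tv,\nabla^2v)\|^2\lesssim\|f\|^2+\|u\cdot\nabla v\|^2 .
\]
By \eqref{GN} and \eqref{energy}, $\|u\cdot\nabla v\|^2\le\|u\|_4^2\|\nabla v\|_4^2\lesssim\|\nabla u\|\|\nabla v\|\|\nabla^2v\|$. Young's inequality finishes the proof.
\end{proof}

\subsection{Regularity of $D_tu$}

Let $h=e^{t\Delta}u_0^\eps$. We have the standard bound
\begin{equation}\label{heat}
\int_0^\infty t^{1-\sigma}\big(\|\Delta h\|^2+\|\nabla h\|_\infty^2\big)\,dt\lesssim\|u_0\|_{H^\sigma}^2 .
\end{equation}
Indeed, let $J_\lambda(t)=t^{-\lambda}\int|\xi|^{4-2\lambda}e^{-t|\xi|^2}|\hat u_0|^2d\xi$. Then $\|\Delta h\|^2\lesssim J_0$, and Cauchy--Schwarz in $\xi$ gives $\|\nabla h\|_\infty^2\lesssim J_\lambda$ for $\lambda>0$. For $0\le\lambda<2-\sigma$, Fubini's theorem gives $\int_0^\infty t^{1-\sigma}J_\lambda\,dt=C\int|\xi|^{2\sigma}|\hat u_0|^2d\xi$.

The difference $w=u-h$ is divergence-free and solves
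\[
\rho D_tw-\Delta w+\nabla p=f:=\Delta h-\rho D_th,\qquad w(0)=0.
\]
As $\|D_th\|\le\|\Delta h\|+\|u\|\|\nabla h\|_\infty$, we get from \eqref{energy} and \eqref{heat} that
\begin{equation}\label{force}
\int_0^Tt^{1-\sigma}\|(D_th,f)\|^2dt\le C.
\end{equation}
Set
\[
Y_1=t^{-\sigma}\|\sqrt\rho\,w\|^2+t^{1-\sigma}\|\nabla w\|^2 .
\]
For fixed $\eps$ we have $\|w\|_{H^1}=O(t)$, so $Y_1(0^+)=0$ because $\sigma<2$. The identity $\frac d{dt}\|\sqrt\rho\,w\|^2+2\|\nabla w\|^2=2\int f\cdot w$ and Lemma \ref{lem:H1} yield
\begin{multline*}
Y_1'+\sigma t^{-1-\sigma}\|\sqrt\rho\,w\|^2+(1+\sigma)t^{-\sigma}\|\nabla w\|^2+ct^{1-\sigma}\|D_tw\|^2\\
\le C\|\nabla u\|^2Y_1+Ct^{1-\sigma}\|f\|^2+2t^{-\sigma}\|f\|\|w\|.
\end{multline*}
The last term is at most $\sigma t^{-1-\sigma}\|\sqrt\rho\,w\|^2+Ct^{1-\sigma}\|f\|^2$. By \eqref{energy} and \eqref{force}, Gr\"onwall's lemma bounds $Y_1$ and $\int_0^Tt^{1-\sigma}\|D_tw\|^2dt$. Adding back $h$, we obtain the first part of \eqref{ap1} and
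\begin{equation}\label{first}
\int_0^Tt^{1-\sigma}N^2dt\le C,\qquad\text{hence}\qquad\int_0^T(N+tN^2)\,dt\le C .
\end{equation}
The second bound follows from the first by Cauchy--Schwarz, since $\sigma>0$.

\subsection{Higher regularity of $D_tu$}

Since $D_t\rho=0$, applying $D_t$ to the momentum equation gives
\[
\rho D_t\du-\Delta\du+\nabla D_tp=F:=-\Delta u_k\,\partial_ku-2\partial_ju_k\,\partial_j\partial_ku+\nabla u_k\,\partial_kp .
\]
Split $\du=v+b$, with $v=\PP\du$ and $b=\QQ\du=\QQ(u\cdot\nabla u)$. The field $\Delta b$ is a gradient, so $v$ satisfies the equation of Lemma \ref{lem:H1} with force $F-\rho D_tb$.

Because $u$ and $u_t$ are divergence-free, $\dv(u\cdot\nabla u_t)=\dv(u_t\cdot\nabla u)$. Thus
\[
b_t=2\QQ(u_t\cdot\nabla u)=2\QQ\big((\du-u\cdot\nabla u)\cdot\nabla u\big),\qquad \dv b=\partial_iu_j\,\partial_ju_i .
\]
As $b$ is a gradient, $\|\nabla b\|=\|\dv b\|\le\|\nabla u\|_4^2$ and $\|\nabla^2b\|=\|\nabla\dv b\|$. In particular, by \eqref{N},
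\begin{equation}\label{gradu}
\|\nabla\du\|\lesssim\|\nabla v\|+N^{3/2}.
\end{equation}
Both $F$ and $\nabla\dv b$ are bounded pointwise by $C|\nabla u||\nabla U|$. Using \eqref{stokes} with $r=4$, and then \eqref{GN}, \eqref{N} and \eqref{gradu}, we find
\begin{align*}
\|(F,D_tb,\nabla^2b)\|^2&\lesssim\|\nabla u\|_4^2\|\du\|_4^2+\|u\|_\infty^2\|\nabla u\|_4^4\\
&\lesssim N^{5/2}\|\nabla\du\|+N^4\lesssim N\|\nabla v\|^2+N^4 .
\end{align*}
Since $\|\nabla u\|^2\lesssim N$, Lemma \ref{lem:H1} now gives
\begin{equation}\label{second}
\frac d{dt}\|\nabla v\|^2+cG^2\lesssim N\|\nabla v\|^2+N^4,\qquad G:=\|(D_t\du,\nabla^2\du)\|.
\end{equation}
Set
\[
Y_2=t^{2-\sigma}\|\sqrt\rho\,\du\|^2+t^{3-\sigma}\|\nabla v\|^2,\qquad Y_2(0)=0.
\]
We have $\frac d{dt}\|\sqrt\rho\,\du\|^2=2\int\rho\,\du\cdot D_t\du\lesssim NG$ and $\|\nabla v\|^2\le\|\nabla\du\|^2\lesssim NG$. Also $t^{3-\sigma}N^4\lesssim tN^2Y_2$. Therefore \eqref{second} implies
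\[
Y_2'+ct^{3-\sigma}G^2\le C(N+tN^2)Y_2+Ct^{1-\sigma}N^2+Ct^{2-\sigma}NG .
\]
The last term is at most $\frac c2t^{3-\sigma}G^2+Ct^{1-\sigma}N^2$. By \eqref{first} and Gr\"onwall's lemma,
\begin{equation}\label{Y2}
\sup_{[0,T]}Y_2+\int_0^Tt^{3-\sigma}\|\nabla^2\du\|^2dt\le C.
\end{equation}

In particular $t^{2-\sigma}N^3\lesssim N$ and $t^{3-\sigma}N^3\lesssim tN\lesssim1$, so \eqref{gradu} and \eqref{Y2} give \eqref{ap2}. By Plancherel's theorem, $t^\theta\|\du\|_{H^\theta}^2\lesssim N^2+t^2\|\nabla^2\du\|^2$. Hence \eqref{first} and \eqref{Y2} bound the first term of \eqref{ap3}. The second term is bounded by \eqref{ut}, the case $\theta=1$, and $t^{2-\sigma}N^3\lesssim N$. This proves Proposition \ref{prop:apriori}. \qed

\section{Propagation of $C^{1+\gamma}$ regularity}\label{sec:C1}

We now remove the mollification and prove the first theorem of \cite{GG}.

\begin{thm}\label{thm1}
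Let $0<\gamma<1$ and $0<s<1-\gamma$. Let $\rho_0$ be given by \eqref{patch} with $\partial D_0\in C^{1+\gamma}$, and let $u_0\in H^{\gamma+s}$ be divergence-free. Then \eqref{INS} has a unique global solution. Its density is $\rho_11_{D(t)}+\rho_21_{D(t)^c}$, and for all $T>0$ and $0<\tilde s<s$,
\begin{gather*}
\partial D\in C([0,T];C^{1+\gamma}),\qquad u\in C([0,T];H^{\gamma+s})\cap L^1_T(C^{1+\gamma+\tilde s}),\\
t^{\frac{1-\gamma-s}2}u\in L^\infty_T(H^1),\qquad t^{\frac{2-\gamma-s}2}u\in L^\infty_T(H^2),\qquad
t^{\frac{2-\gamma-s}2}u_t\in L^\infty_T(L^2)\cap L^2_T(H^1).
\end{gather*}
\end{thm}

\begin{proof}
Here $\sigma=\gamma+s$, but we carry out Steps 1--3 for any $\sigma\in(0,2)$.

\emph{Step 1: the solution.} Denote the smooth solutions of Section 3 by $(\rho^\eps,u^\eps,p^\eps)$. For $\theta$ and $r$ as in \eqref{emb}, Morrey's inequality and \eqref{stokes} give
\begin{equation}\label{C1}
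\|u^\eps\|_{C^{1+\theta}}\lesssim\|u^\eps\|+\|\nabla^2u^\eps\|_r\lesssim1+\|\du^\eps\|_{H^\theta}.
\end{equation}
If $\theta<\min\{\sigma,1\}$, then \eqref{Lq} shows that $u^\eps$ is bounded in $L^q_T(C^{1+\theta})$ for some $q>1$. So the measure-preserving flows $X^\eps$ are uniformly bi-Lipschitz.

On each interval $[\tau,T]$ with $\tau>0$, the bounds \eqref{ap1}, \eqref{ap2} and \eqref{C1} control $u^\eps$ in $C^{1+\theta}$ and $u^\eps_t$ in $L^2$, uniformly in time. By Arzel\`a--Ascoli, along a subsequence $u^\eps\to u$ and $\nabla u^\eps\to\nabla u$ locally uniformly in $\R^2\times(0,\infty)$. Gr\"onwall's lemma gives
\[
|X^\eps-X|(x,t)\lesssim\int_0^T|u^\eps-u|(X(x,\tau),\tau)\,d\tau\to0,
\]
since the integrand tends to $0$ and is bounded in $L^q(0,T)$. The inverse flows converge as well. Hence $\rho^\eps=\rho_0^\eps\circ(X^\eps)^{-1}$ tends to $\rho=\rho_0\circ X^{-1}$ off the null set $\partial D(t)$.

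The sequences $u_t^\eps$, $\du^\eps$, $\nabla^2u^\eps$ and $\nabla p^\eps$ are bounded in $L^q_T(L^2)$. Taking weak limits, we see that $(\rho,u)$ solves \eqref{INS}, with $u\in W^{1,q}(0,T;L^2)$ and $u(0)=u_0$. By lower semicontinuity it inherits all the uniform space-time bounds given by Proposition \ref{prop:apriori} and \eqref{C1}. In particular it lies in the class (b) for $0<\kappa<\min\{\sigma,1\}$, and so it is unique.

\emph{Step 2: continuity in $H^\sigma$.} We have $u\in C([0,T];L^2)$ and $\|u\|_{H^2}\lesssim t^{\sigma/2-1}$, which gives continuity for $t>0$. At $t=0$, let $h=e^{t\Delta}u_0$ and $w=u-h$. By \eqref{ut}, \eqref{heat} and \eqref{first}, the function $t^{1-\sigma}\|w_t\|^2$ is integrable. So $\|w(t)\|=o(t^{\sigma/2})$ by Cauchy--Schwarz. Since also $\|w\|_{H^2}\lesssim t^{\sigma/2-1}$,
\[
\|w\|_{H^\sigma}\le\|w\|^{1-\sigma/2}\|w\|_{H^2}^{\sigma/2}\to0\qquad(t\to0).
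\]
Thus $u\in C([0,T];H^\sigma)$.

\emph{Step 3: the boundary.} The tangent vector solves the linear equation
\[
z_\alpha(\alpha,t)=z_0'(\alpha)+\int_0^tA(\alpha,\tau)z_\alpha(\alpha,\tau)\,d\tau .
\]
Let $E$ be one of the Banach algebras $C^\gamma$, $W^{1,\infty}$, $C^{1+\gamma}$ of periodic functions. The $n$th term of the Picard series has norm at most $\|z_0'\|_E\,(C\|A\|_{L^1_T(E)})^n/n!$ in $C([0,T];E)$. Therefore
\begin{equation}\label{ode}
z_0'\in E\ \text{ and }\ A\in L^1_T(E)\quad\Longrightarrow\quad z_\alpha\in C([0,T];E).
\end{equation}

Now take $\sigma=\gamma+s$. The weighted bounds in the theorem are contained in \eqref{ap1}--\eqref{ap3}. Step 1 with $\theta=\gamma+\tilde s$ gives $u\in L^1_T(C^{1+\gamma+\tilde s})$. Since $z(\cdot,t)$ is uniformly Lipschitz, $A\in L^1_T(C^\gamma)$, and \eqref{ode} applies with $E=C^\gamma$.
\end{proof}

\section{Propagation of $W^{2,\infty}$ regularity}

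The second theorem of \cite{GG} concerns patches of bounded curvature.

\begin{thm}\label{thm2}
Let $0<s<1$. Let $\rho_0$ be given by \eqref{patch} with $\partial D_0\in W^{2,\infty}$, and let $u_0\in H^{1+s}$ be divergence-free. Then \eqref{INS} has a unique global solution. Its density is $\rho_11_{D(t)}+\rho_21_{D(t)^c}$, and for all $T>0$, $\mu<\min\{1/2,s\}$ and $1\le q<2/(2-s)$,
\begin{gather*}
\partial D\in C([0,T];W^{2,\infty}),\qquad u\in C([0,T];H^{1+s})\cap L^2_T(H^{2+\mu})\cap L^q_T(W^{2,\infty}),\\
t^{\frac{1-s}2}u_t\in L^\infty_T(L^2)\cap L^2_T(H^1),\qquad t^{\frac{2-s}2}D_tu\in L^\infty_T(H^1)\cap L^2_T(H^2).
\end{gather*}
If $s<\delta<1/2$ and $1\le\tilde q<2/(1+\delta-s)$, then also $u\in L^{\tilde q}_T(H^{2+\delta})$.
\end{thm}

\noindent\emph{Proof.} Take $\sigma=1+s$. Section \ref{sec:C1} provides the solution and its continuity in $H^{1+s}$. The bounds on $u_t$ and $D_tu$ are in \eqref{ap1}--\eqref{ap3}. The main point is the following estimate for the smooth approximations, uniform in $\eps$:
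\begin{equation}\label{key}
\|A(t)\|_{C^{1+\theta}}+\|u(t)\|_{W^{2,\infty}}\lesssim1+\|\du(t)\|_{H^{1+\theta}},\qquad0<\theta<1.
\end{equation}
While proving it we omit the index $\eps$ on the solution, and we set $r=2/(1-\theta)$.

\subsection{Tangent vector fields}

Let $W_0^1$ be a compactly supported Lipschitz extension to $\R^2$ of the unit tangent $z_0'\circ z_0^{-1}$. Let $W_0^2(x)=\min\{\operatorname{dist}(x,\partial D_0),1\}\,e_1$. Both fields are bounded and Lipschitz, with compactly supported gradient, and $|W_0^1|+|W_0^2|\ge c>0$ on $\R^2$.

Let $W_0$ be either field, and let $n$ be the outer normal to $D_0$. Since $W_0\cdot n=0$ on $\partial D_0$,
\[
\partial_{W_0}\rho_0^\eps(x)=(\rho_2-\rho_1)\int_{\partial D_0}\eta_\eps(x-y)\,\big(W_0(x)-W_0(y)\big)\cdot n(y)\,dS(y).
\]
The integrand is $O(\eps^{-1})$ and is supported on a set of length $O(\eps)$. Hence $\|\partial_{W_0}\rho_0^\eps\|_\infty\le C$.

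Define $W$ by $W\circ X=(\nabla X)W_0$, so that $(\partial_W\rho)\circ X=\partial_{W_0}\rho_0^\eps$. Differentiating the flow equation twice gives $|\nabla^2X(x,t)|\lesssim\int_0^t|\nabla^2u|(X(x,\tau),\tau)\,d\tau$. By \eqref{stokes}, \eqref{Lq} and $\sigma>1$,
\[
\|\nabla^2X\|_{2r}\lesssim\int_0^T\|\du\|_{2r}\,dt\lesssim\|\du\|_{L^1_T(H^1)}\le C.
\]
Since $X$ is uniformly bi-Lipschitz, the two transported fields $W=W^1,W^2$ satisfy
\begin{equation}\label{W}
\|W\|_\infty+\|\nabla W\|_{2r}+\|\partial_W\rho\|_\infty\le C,\qquad|W^1|+|W^2|\ge c .
\end{equation}

\subsection{Tangential and critical regularity of $u$}

The matrix part of $\partial_WU$ is still trace-free, and $\partial_WU\in H^1$ because $W$ is bounded and Lipschitz for each $\eps$. By \eqref{stokes} and the product rule,
\[
\LL(\partial_WU)=\big(\rho\,\partial_W\du+\du\,\partial_W\rho,\ 0\big)+(\partial_jW_k)\,L_j\partial_kU .
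\]
So \eqref{ellr}, \eqref{stokes}, \eqref{W} and \eqref{emb} give
\begin{equation}\label{tang}
\|\partial_WU\|_{C^\theta}\lesssim\|\partial_WU\|_{W^{1,r}}\lesssim\|\du\|_{W^{1,r}}+\|\nabla W\|_{2r}\|\du\|_{2r}\lesssim\|\du\|_{H^{1+\theta}}.
\end{equation}

Since $z_\alpha=W^1\circ z$, we have $A_\alpha=(\partial_{W^1}\nabla u)\circ z$. The map $z(\cdot,t)$ is uniformly Lipschitz, so \eqref{tang} bounds $\|A_\alpha\|_{C^\theta}$. Next, adding \eqref{ellpt} for $W^1$ and $W^2$ gives
\[
\|\nabla U\|_\infty\lesssim\|\du\|_\infty+\|\partial_{W^1}U\|_\infty+\|\partial_{W^2}U\|_\infty\lesssim\|\du\|_{H^{1+\theta}}.
\]
The lower-order terms are controlled by \eqref{C1}, and \eqref{key} is proved.

For each $t>0$, the functions $u^\eps$ and $A^\eps$ converge pointwise to $u$ and $A$. The norms on the left of \eqref{key} are lower semicontinuous under this convergence. By \eqref{Lq} and Fatou's lemma, the solution with the original data satisfies
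\begin{equation}\label{final}
A\in L^q_T(C^{1+\theta}),\quad u\in L^q_T(W^{2,\infty})\qquad\text{for }\ 0<\theta<s,\quad1\le q<\frac2{2+\theta-s}.
\end{equation}
Taking $\theta$ small covers every $q<2/(2-s)$. Moreover, \eqref{ode} with $E=W^{1,\infty}$ gives $\partial D\in C([0,T];W^{2,\infty})$.

\subsection{Sobolev regularity of $u$}\label{sec:sob}

Let $0\le\delta<1/2$. Composition with a bi-Lipschitz map is bounded on $H^\delta$, by a change of variables in the Gagliardo seminorm. We have $\Delta u=\PP(\rho\du)$ and $\rho\du=(\rho_0\,(\du\circ X))\circ X^{-1}$. So (c), applied to $D_0$, gives
\[
\|u\|_{H^{2+\delta}}\lesssim1+\|\du\|_{H^\delta}.
\]
By \eqref{Lq}, the right side is in $L^2(0,T)$ if $\delta<s$. If $\delta>s$, it is in $L^{\tilde q}(0,T)$ for $1\le\tilde q<2/(1+\delta-s)$. These are the two remaining claims. \qed

\section{Propagation of $C^{2+\gamma}$ regularity}

Estimate \eqref{final} used only the bounded curvature of $\partial D_0$, yet it controls $A$ in $C^{1+\theta}$. The third theorem of \cite{GG} therefore needs no further estimate.

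\begin{thm}\label{thm3}
Let $0<\gamma<1$ and $0<s<1-\gamma$. Let $\rho_0$ be given by \eqref{patch} with $\partial D_0\in C^{2+\gamma}$, and let $u_0\in H^{1+\gamma+s}$ be divergence-free. Then all the conclusions of Theorem \ref{thm2} hold with $\gamma+s$ in place of $s$, and for all $T>0$,
\[
\partial D\in C([0,T];C^{2+\gamma}).
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm2} and \eqref{final} with $\gamma+s$ in place of $s$. The choice $\theta=\gamma$, $q=1$ is admissible, so $A\in L^1_T(C^{1+\gamma})$. Since $z_0'\in C^{1+\gamma}$, the result follows from \eqref{ode} with $E=C^{1+\gamma}$.
\end{proof}

\end{document}
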